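\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\lc}{\lambda_{\bigcirc}}
\newcommand{\lcp}{\lambda_{\bigcirc}^{+}}
\newcommand{\lm}{\lambda_{[]}^{+}}
\newcommand{\lp}{\lambda_{\forall[]}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\cn}[1]{\mathsf{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\unf}{\cn{unf}}
\newcommand{\FV}{\cn{FV}}

\begin{document}

\title{Staging Needs Polymorphic Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Temporal code types, as in Davies' $\lc$, leave the free variables of code implicit, whereas contextual modal types list them. The known sound translations from the former to the latter use polymorphism over contexts, and Davies hypothesized that this is unavoidable.

This paper proves that context polymorphism is necessary, in three senses. First, without it no compositional translation of $\lc$ preserves generated code. Second, there is a temporal program that generates, for every $n$, a family of $n!$ simply typed $\lambda$-terms of size $O(n)$, of which a simply typed contextual generator of pure code reaches only $2^{O(n)}$, \emph{even up to $\beta\eta$-equality}. This follows from a sparsity theorem: finitely many simply typed combinators generate only exponentially many normal forms of each size. Third, if the generated code may use recursion, lists, and references, then a generator with at most $k$ variables in use at any point needs $\Theta(n\log n/\log k)$ run-time steps to imitate these terms, which themselves take $O(n)$ steps. Let-polymorphism over contexts does not remove these limits. One context variable with polymorphic recursion suffices for the whole family.

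\keywords{Contextual modal types, Linear-time temporal types, Polymorphic contexts, Expressiveness, Lower bounds}
\end{abstract}

\section{Introduction}

A staged program computes the text of another program. Its purpose is to do work early, so that the generated program does not have to. One such piece of work is the management of variables: a staged interpreter should turn environment lookups into plain variable references. A type system for staging must therefore describe code with free variables.

Modal logic offers two ways to do so. In the temporal calculus $\lc$~\cite{Davies}, code of type $\bigcirc T$ may mention any future-stage variable in scope. In contextual modal type theory~\cite{NPP}, code of type $[C\vdash T]$ may mention only variables listed in the context $C$. The S4 calculus of Davies and Pfenning~\cite{DP} is the case where $C$ is empty. Murase, Nishiwaki, and Igarashi~\cite{MNI} added quantification over contexts, obtaining $\lp$, and translated two-level $\lc$ into it. Chen et al.~\cite{Chen} recently compiled environment classifiers to a calculus with polymorphic contexts, and proved that the generated code is preserved.

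These results show that context polymorphism is sufficient. Murase et al.\ also endorse a hypothesis, which they attribute to Davies, that it is necessary. Their evidence is that two earlier translations were flawed. To our knowledge, no impossibility theorem is known. Nor is it obvious that a robust one should hold. Open code can be represented as closed code of a function type, which suggests that monomorphic contexts cost no more than some administrative redexes. We show that they cost more.

\paragraph{Our contributions.}
We study $\lm$, a contextual modal calculus with monomorphic contexts, general recursion, references, run-time evaluation of code, and any number of stages.
\begin{itemize}
\item We prove that no compositional translation from pure two-level $\lc$ to $\lm$ preserves generated code (Theorem~\ref{thm:alpha}).
\item We prove that finitely many simply typed combinators generate at most $c^n$ normal forms of size $n$ (Theorem~\ref{thm:sparse}). We then characterize the families of pure terms that $\lm$ generates up to $\beta\eta$-equality. Every typed generator misses almost all outputs of one short temporal program (Theorem~\ref{thm:beta}).
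\item We prove that environments kept in run-time data structures cost a logarithmic factor, with matching upper and lower bounds (Theorem~\ref{thm:time}). The lower bound assumes nothing about types, generation time, or code size.
\item We show that let-polymorphism over contexts is subject to the same limits, whereas polymorphic recursion over one context variable is not (Theorem~\ref{thm:poly}).
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{sec:mot} presents the separating example. Section~\ref{sec:calc} defines $\lm$ and an invariant of the code it generates. Section~\ref{sec:sparse} treats $\beta\eta$-equality, Section~\ref{sec:time} running time, and Section~\ref{sec:poly} fragments of context polymorphism. Section~\ref{sec:rel} discusses related work and Section~\ref{sec:concl} concludes. Lemmas stated without proof are proved in the Appendix.

\section{Motivation}\label{sec:mot}

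Fix a base type $o$, and let $R=(o\to o)\to o$ and $W=o\to o\to o$. For a permutation $\pi\in S_n$, define the closed term
\[
P_\pi=\lambda r^R w^W e^o.\ r\,(\lambda x_1.\cdots r\,(\lambda x_n.\ w\,x_{\pi(1)}\,(\cdots(w\,x_{\pi(n)}\,e)\cdots))\cdots).
\]
It reads $n$ values with $r$ and passes them to $w$ in a prescribed order. It is a long normal form with $7n+4$ nodes.

\subsection{Temporal Types: Compiling a Permutation}
Write $\lcp$ for two-level $\lc$ with natural numbers and recursion. The following $\lcp$ program, in MetaOCaml notation, maps a number \verb|p| that encodes $\pi$ to the code of $P_\pi$.
\begin{verbatim}
let perm p = let n = len p and pi = at p in
  .< fun r w e -> .~(
    let rec put j env = if j > n then .<e>.
      else .< w .~(env (pi j)) .~(put (j+1) env) >. in
    let rec get i env = if i > n then put 1 env
      else .< r (fun x -> .~(get (i+1)
             (fun j -> if j = i then .<x>. else env j))) >.
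    in get 1 (fun _ -> .<e>.)) >.
\end{verbatim}
As in any staged interpreter, \verb|env| maps source variables to code, and it is gone when generation ends.

\subsection{Polymorphic Contexts: Growing the Context}
With explicit contexts, each recursive call of \verb|get| works under one more variable. Below, \verb|G| is a context variable and \verb|xs| stands for the variables it declares. The function \verb|put| is adapted in the same way.
\begin{verbatim}
(* get : forall G. int -> (int -> [R,W,o,G |- o])
                       -> [R,W,o,G |- o] *)
let rec get G i env = if i > n then put G 1 env else
  let env' j = if j = i then box(r,w,e,xs:G,x. x) else
    letbox v = env j in box(r,w,e,xs:G,x. v[r,w,e,xs]) in
  letbox u = get (G,o) (i+1) env' in
  box(r,w,e,xs:G. r (fun x -> u[r,w,e,xs,x]))
\end{verbatim}

\subsection{Monomorphic Contexts: Three Workarounds}
A monomorphic program mentions finitely many contexts, but this does not bound the number of live variables in its output. Starting from the code $e$ and iterating
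\[
u\ \longmapsto\ \kw{box}(r,w,e.\ r\,(\lambda x.\,u[r,w,w\,x\,e]))
\]
produces the body of $P_\pi$ for the order-reversing $\pi$, using a context of length three. If redexes may be left in the output, an accumulator of type $o\to o$ yields the identity permutation as well, and accumulators of higher types yield more. Finally, the generated code may store the values in a data structure. Sections~\ref{sec:calc}, \ref{sec:sparse}, and~\ref{sec:time} establish the limits of these three devices in turn.

\section{Monomorphic Contextual Modal Type Theory}\label{sec:calc}

\subsection{Syntax, Type System, and Evaluation}
We define $\lm$ in the dual-context style of Nanevski et al.~\cite{NPP}. It has ordinary variables $x,f$ and code variables $u$.
\[
\begin{array}{lrcl}
\textbf{Types}&S,T&::=&o\mid\cn{nat}\mid S\to T\mid\cn{ref}\,T\mid\cn{list}\,T\mid[C\vdash T]\\
\textbf{Contexts}&C&::=&T_1,\dots,T_m\\
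\textbf{Terms}&M,N&::=&x\mid n\mid\kw{rec}\,f\,x.M\mid M\,N\mid\kw{if}(M,N,N')\mid\mathit{op}(\vec M)\\
&&\mid&\kw{box}(\vec x.M)\mid\kw{letbox}\ u=M\ \kw{in}\ N\mid u[\vec M]\\
\textbf{Values}&V&::=&n\mid\ell\mid\kw{rec}\,f\,x.M\mid\kw{box}(\vec x.M)\\
\textbf{Eval.\ contexts}&E&::=&[\,]\mid E\,M\mid V\,E\mid\kw{if}(E,N,N')\mid\mathit{op}(\vec V,E,\vec M)\\
&&\mid&\kw{letbox}\ u=E\ \kw{in}\ N
\end{array}
\]
We write $\lambda x.M$ for $\kw{rec}\,f\,x.M$ when $f$ does not occur in $M$. A term $\kw{box}(\vec x.M)$ must have no free ordinary variables. Locations $\ell$ arise only during evaluation.

The operators have arity at most two. They are the computable functions $\mathbb N^2\to\mathbb N$; allocation, reading, and assignment of references; $\cn{nil}$ and $\cn{cons}$, which allocate immutable cells; $\cn{hd}$ and $\cn{tl}$, which read them; and $\cn{lift}$, which maps a numeral $n$ to $\kw{box}(n)$.

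The modal typing rules are as follows, and the others are as usual.
\[
\frac{\Psi;\vec x{:}C\vdash M:T}{\Psi;\Gamma\vdash\kw{box}(\vec x.M):[C\vdash T]}
\qquad
\frac{u{:}(C\vdash T)\in\Psi\quad\Psi;\Gamma\vdash\vec M:C}{\Psi;\Gamma\vdash u[\vec M]:T}
\]
\[
\frac{\Psi;\Gamma\vdash M:[C\vdash T]\qquad\Psi,u{:}(C\vdash T);\Gamma\vdash N:S}{\Psi;\Gamma\vdash\kw{letbox}\ u=M\ \kw{in}\ N:S}
\]

A configuration consists of a store and a closed term. A \emph{step} contracts a redex in an evaluation context. It applies a function to a value by substitution, tests a numeral for zero, applies an operator to values, or reduces $\kw{letbox}\ u=\kw{box}(\vec x.M)\ \kw{in}\ N$. The last step replaces each $u[\vec K]$ in $N$, innermost first, by $M[\vec x:=\vec K]$. An occurrence of $u$ inside a box splices the code, and an occurrence outside runs it.

We read the Fitch-style syntax of~\cite{MNI} in this calculus by hoisting each unquote into a $\kw{letbox}$, as in~\cite{DP}. Thus a splice is evaluated once, before the surrounding code value is formed.

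A \emph{program} is a closed term without locations. It need not be well typed unless we say so. It \emph{produces} $M$ if it evaluates from the empty store to $\kw{box}(M)$. Such an $M$ is closed, and it contains no locations, because values are never substituted into boxes. A \emph{generator} is a program $G$ that we apply to numerals $p$. A term is \emph{stage-free} if it contains no $\kw{box}$, $\kw{letbox}$, $\cn{lift}$, or code variable. It is \emph{pure} if it is built from ordinary variables, $\lambda$, and application.

\subsection{Width}
Section~\ref{sec:mot} showed that splicing can increase the number of free variables of a subterm. We obtain an invariant by postponing the substitutions that splicing performs.

\begin{definition}[Suspended Terms and Width]
\emph{Suspended terms} extend terms with \emph{suspensions} $N\langle x:=M\rangle$, which bind $x$ in $N$ and are typed like let-expressions. The \emph{unfolding} $\unf(L)$ is obtained by performing all suspended substitutions in $L$.

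The \emph{width} of $L$ is the least $k$ such that $|\FV(K)|\le k$ for every subterm $K$, and $|\FV(K)|+m\le k$ for every subterm $K=u[M_1,\dots,M_m]$. Here $\FV$ includes both kinds of variables. A closed term $M$ is \emph{$k$-narrow} if $M=\unf(L)$ for a closed $L$ of width at most $k$.
\end{definition}

Deleting a suspension whose variable is unused preserves the unfolding and does not increase the width. When no such suspension remains, every term constructor in $L$, other than variables and suspensions, has a copy in $\unf(L)$. So if $\unf(L)$ is pure or stage-free, we may assume that $L$ is too, apart from its suspensions.

\begin{lemma}[Width Lemma]\label{lem:width}
If a program of width at most $k$ produces $M$, then $M=\unf(L)$ for a closed $L$ of width at most $k$. If the program is well typed and its subterms have types in a set $\mathcal T$, then $L$ can be chosen with the same property.
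\end{lemma}

The width of $G\,p$ and the types of its subterms do not depend on $p$. The lemma therefore applies uniformly to all outputs of a generator.

\subsection{Compositional Translations}
Two-level $\lc$ consists of two copies of the simply typed $\lambda$-calculus, at levels 0 and 1. If $M:T$ is a level-1 term, then $\kw{quo}\,M:\bigcirc T$ is a level-0 term, and $\kw{unq}$ goes in the opposite direction. Variables of either level stay in scope across $\kw{quo}$ and $\kw{unq}$. A closed term $M:\bigcirc T$ \emph{produces} the pure term $N$ if level-0 $\beta$-steps and $\kw{unq}(\kw{quo}\,K)\to K$ reduce $M$ to $\kw{quo}\,N$.

\begin{definition}[Compositional Translation]
A map $(-)^*$ from closed level-0 terms to programs of $\lm$ is \emph{compositional} if $(M\,N)^*=A[M^*,N^*]$, where $A$ is a closed term with holes that depends only on the type of $M$. It \emph{preserves code} if, for each $T$, there is a closed term with holes $X_T$ such that $X_T[M^*]$ produces $N$ whenever $M:\bigcirc T$ does.
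\end{definition}

\begin{lemma}\label{lem:id}
If $\pi$ is the identity in $S_n$ and $P_\pi$ is $k$-narrow, then $k\ge n-1$.
\end{lemma}

\begin{theorem}[Syntactic Separation]\label{thm:alpha}
No compositional translation from two-level $\lc$ to $\lm$ preserves code, even if the target is untyped.
\end{theorem}
\begin{proof}
Let $S=\bigcirc R\to\bigcirc W\to(\bigcirc o\to\bigcirc o)\to\bigcirc o\to\bigcirc o$. Consider the following closed terms of types $S$, $S\to S$, and $S\to\bigcirc(R\to W\to o\to o)$.
\begin{align*}
\mathit{zero}&=\lambda r\,w\,h\,e.\ h\,e\\
\mathit{succ}&=\lambda s\,r\,w\,h\,e.\ \kw{quo}\big((\kw{unq}\,r)\,(\lambda x.\,\kw{unq}(s\,r\,w\,h'\,e))\big)\\
&\qquad\text{where }h'=\lambda y.\ h\,(\kw{quo}((\kw{unq}\,w)\,x\,(\kw{unq}\,y)))\\
\mathit{done}&=\lambda s.\ \kw{quo}\big(\lambda r\,w\,e.\ \kw{unq}(s\,(\kw{quo}\,r)\,(\kw{quo}\,w)\,(\lambda y.y)\,(\kw{quo}\,e))\big)
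\end{align*}
After $i$ calls of $\mathit{succ}$, the argument $h$ maps code $y$ to the code $w\,x_1\,(\cdots(w\,x_i\,y))$. Hence $\mathit{done}\,(\mathit{succ}^n\,\mathit{zero})$ produces $P_\pi$ for the identity $\pi\in S_n$.

Under a compositional translation that preserves code, the programs producing these terms are built from finitely many closed terms by filling holes with closed terms. Their widths are therefore bounded independently of $n$. This contradicts Lemmas~\ref{lem:width} and~\ref{lem:id}. \qed
\end{proof}

For pure $\lc$, the theorem fails if code is compared up to $\beta$-equality: one can erase $\kw{quo}$ and $\kw{unq}$ and put the whole term in a box. We next show that for $\lcp$ the separation survives.

\section{Sparsity and Separation up to $\beta\eta$-Equality}\label{sec:sparse}

Until Section~\ref{sec:conseq}, terms are simply typed $\lambda$-terms over the base type $o$. The size $|N|$ is the number of nodes of $N$. For a set $B$ of closed terms, $\langle B\rangle$ denotes its closure under well-typed application.

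We want to count the small normal forms of members of $\langle B\rangle$ when $B$ is finite. The difficulty is that a small normal form may come from a very large member, which spends most of its work discarding and rearranging arguments. We interpret terms in a model in which nothing is discarded and every duplication shows in the result.

\subsection{Tight Terms}
Consider terms that may contain the constants
\[
\cn{app}:o\to o\to o,\qquad\cn{lam}:(o\to o)\to o,\qquad\cn{drop}:o\to o,\qquad\cn{id}:o.
\]

\begin{definition}[Tight and Active Terms]
A term $M$ is \emph{relevant} if each of its $\lambda$'s binds at least one occurrence. Its \emph{weight} is then
\[
w(M)=\#\{\text{occurrences of constants}\}+\sum_{\lambda x\text{ in }M}\big(\#\{\text{occurrences of }x\}-1\big).
\]
A relevant term is \emph{inert} if it is closed and has weight $0$. It is \emph{tight} if it has no subterm $K\,N$ with $N$ inert. It is \emph{active} if it is tight and not inert.
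\end{definition}

Thus the inert terms are the closed linear terms without constants. No term of type $o$ is inert.

\begin{lemma}\label{lem:tight}
\begin{enumerate}
\item Substituting active terms for variables takes tight terms to tight terms and active terms to active terms.
\item Let $M$ be tight and $M\to_{\beta\eta}M'$. Then $M'$ is tight, $\FV(M')=\FV(M)$, and $M'$ is inert iff $M$ is. If $M$ is closed, then $w(M)\le w(M')$.
\item Each type has finitely many inert terms up to $\beta\eta$-equality.
\end{enumerate}
\end{lemma}

By confluence, $\beta\eta$-equal tight terms have the same free variables, and one is active iff the other is. From now on we identify them. For a closed tight term $M$, let $\|M\|$ be the weight of its $\beta\eta$-normal form. Then $w(M)\le\|M\|$, and $\|M\|\ge1$ if $M$ is active.

\subsection{A Model with Finitely Many Shapes}
Let $\mathcal C$ be the following category. Its objects are finite lists $\Gamma,\Delta$ of typed variables. A morphism $\theta:\Gamma\to\Delta$ assigns to each variable of $\Delta$ an active term of the same type with free variables in $\Gamma$. Composition is substitution, which is well defined by Lemma~\ref{lem:tight}. Concatenation is a product in $\mathcal C$, and the empty list $\bullet$ is terminal.

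We work in the cartesian closed category of presheaves on $\mathcal C$, and write $a[\theta]$ for the action of a morphism. Let $O(\Gamma)$ be the set of tight terms of type $o$ with free variables in $\Gamma$. All of them are active, so $O$ is represented by $(x:o)$. Put $\sem{o}=O$ and $\sem{S\to T}=\sem{T}^{\sem{S}}$.

\begin{definition}[Shapes]
A presheaf $F$ is \emph{finitely shaped} if it is a finite coproduct of representables. Equivalently, there are finitely many \emph{shapes} $d$, each with an object $\Theta_d$ and an element $g_d\in F(\Theta_d)$, such that every $a\in F(\Gamma)$ equals $g_d[\theta]$ for a unique $d$ and a unique $\theta:\Gamma\to\Theta_d$.
\end{definition}

\begin{lemma}[Shape Lemma]\label{lem:shape}
The presheaf $\sem{T}$ is finitely shaped for every $T$.
\end{lemma}
\begin{proof}
Write $\mathbf y\Delta$ for the presheaf represented by $\Delta$. We first treat $O^{\mathbf y\Delta}$, whose value at $\Gamma$ is $O(\Gamma,\Delta)$. Given $t\in O(\Gamma,\Delta)$, let $U$ be the list of variables of $\Delta$ that occur in $t$. Then $\lambda U.t$ is tight.
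\begin{itemize}
\item If $\lambda U.t$ is inert, then $t$ contains no variable of $\Gamma$. We take $t$ itself as its shape, with $\Theta_t=\bullet$ and $g_t=t$. There are finitely many such $t$ by Lemma~\ref{lem:tight}(3).
\item If $\lambda U.t$ is active, we take $U$ as the shape. The object $\Theta_U$ has one variable $z$, of the type of $\lambda U.t$, and $g_U=z\,U$. Then $t=g_U[z:=\lambda U.t]$.
\end{itemize}
For uniqueness, let $K$ be an active term over $\Gamma$. The variables of $\Delta$ in $K\,U$ are exactly $U$, and $\lambda U.K\,U=_\eta K$. So $g_U[z:=K]$ falls under the second case and determines both $U$ and $K$.

Finitely shaped presheaves are closed under finite products, because products distribute over coproducts and $\mathbf y\Delta\times\mathbf y\Delta'\cong\mathbf y(\Delta,\Delta')$. Now let $T=T_1\to\dots\to T_m\to o$. By induction, $\prod_i\sem{T_i}$ is a finite coproduct $\coprod_a\mathbf y\Delta_a$. Hence $\sem{T}\cong\prod_aO^{\mathbf y\Delta_a}$ is finitely shaped. \qed
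\end{proof}

We interpret the constant $\cn{app}$ as the natural map $(s,t)\mapsto\cn{app}\,s\,t$. We interpret $\cn{lam}$ as the map $O^O\to O$ that sends $t\in O(\Gamma,x{:}o)$ to
\[
\cn{drop}\,t\ \text{ if }x\notin\FV(t),\qquad\cn{id}\ \text{ if }t=x,\qquad\cn{lam}\,(\lambda x.t)\ \text{ otherwise}.
\]
These cases are the three shapes of $O^O$, so the results are tight and the map is natural. Every closed term $M:T$ with constants among $\cn{app}$ and $\cn{lam}$ now has a denotation $\sem{M}\in\sem{T}(\bullet)$, which is invariant under $\beta\eta$-equality.

The next lemma lets us read normal forms off the model.

\begin{lemma}\label{lem:reify}
For every type $A$ there is a closed term $Q_A:A\to o$, with constants among $\cn{app}$ and $\cn{lam}$, such that the map $N\mapsto\sem{Q_A\,N}$ is injective on closed constant-free long normal forms of type $A$, and $\|\sem{Q_A\,N}\|\le|N|$ for each such $N$.
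\end{lemma}

\subsection{Counting Normal Forms}

\begin{theorem}[Sparsity]\label{thm:sparse}
Let $B$ be a finite set of closed simply typed terms without constants, and let $A$ be a type. There is a constant $c$ such that, for every $n\ge1$, at most $c^n$ long normal forms of type $A$ and size at most $n$ are $\beta\eta$-equal to members of $\langle B\rangle$.
\end{theorem}
\begin{proof}
Let $B'=B\cup\{Q_A\}$. By Lemma~\ref{lem:reify}, it suffices to bound the number of values $\sem{M}$ with $M\in\langle B'\rangle$ of type $o$ and $\|\sem{M}\|\le n$.

\emph{A finite table for application.}
The members of $\langle B'\rangle$ have finitely many types, and so finitely many shapes. Let $d$ be a shape of $S\to T$ and $a$ a shape of $S$. Applying $g_d$ to $g_a$ gives an element of $\sem{T}(\Theta_d,\Theta_a)$, which has the form $g_{d'}[\rho_{d,a}]$. By naturality, if $\sem{K}=g_d[\theta_1]$ and $\sem{N}=g_a[\theta_2]$, then
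\begin{equation}\label{eq:table}
\sem{K\,N}=g_{d'}[\theta],\qquad\text{where }\theta(z)=\rho_{d,a}(z)[\theta_1,\theta_2].
\end{equation}

View $M$ as a binary tree with leaves in $B'$. The subterm at a node $v$ denotes $g_{d_v}[\theta_v]$, where $\theta_v$ consists of closed active terms. Each inner node uses a table entry $\rho_v$. We represent all these terms by their $\beta\eta$-normal forms. At the root, $\Theta_{d_v}$ is a single variable $z:o$, and $\theta_v(z)=\sem{M}$.

\emph{Live nodes.}
Define sets $D_v\subseteq\Theta_{d_v}$ from the root downwards. At the root, $D_v=\{z\}$. For a child $v'$ of $v$, let $D_{v'}$ consist of the variables of $\Theta_{d_{v'}}$ that occur in some $\rho_v(z)$ with $z\in D_v$. Call $v$ \emph{live} if $D_v\ne\emptyset$. The live nodes form a subtree containing the root. By~\eqref{eq:table}, the restriction of $\theta_v$ to $D_v$ is computed from the corresponding restrictions at the live children of $v$.

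\emph{Charging.}
Let $\Phi(v)=\sum_{z\in D_v}\|\theta_v(z)\|$. For a leaf of $M$, let $\delta(v)=\Phi(v)$. For an inner node with children $v_1,v_2$, let $m_y$ be the total number of occurrences of $y$ in the terms $\rho_v(z)$ with $z\in D_v$, and let
\[
\delta(v)=\sum_{z\in D_v}w(\rho_v(z))+\sum_{i=1,2}\ \sum_{y\in D_{v_i}}(m_y-1).
\]
All summands are nonnegative. Weight is additive under substitution of closed terms, and normalization does not decrease it. Since $\|\theta_{v_i}(y)\|\ge1$, we obtain
\begin{align*}
\Phi(v)&\ge\sum_{z\in D_v}w(\rho_v(z))+\sum_{i=1,2}\ \sum_{y\in D_{v_i}}m_y\,\|\theta_{v_i}(y)\|\\
&\ge\delta(v)+\Phi(v_1)+\Phi(v_2).
\end{align*}
Summing over the tree gives $\sum_v\delta(v)\le\|\sem{M}\|\le n$.

A live node with no live child has $\delta(v)\ge1$. Indeed, either it is a leaf of $M$, or its terms $\rho_v(z)$ with $z\in D_v$ are closed and active. So the live subtree has at most $n$ leaves, and fewer than $n$ nodes with two live children. \emph{Mark} the nodes that have $\delta(v)>0$ or two live children. There are at most $2n$ marked nodes.

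\emph{Compressing the remaining nodes.}
An unmarked live node $v$ has exactly one live child $v'$, and $\delta(v)=0$. Thus the tuple $(\rho_v(z))_{z\in D_v}$ is \emph{linear}: it has no constants, and each bound variable and each variable of $D_{v'}$ occurs in it exactly once. Linear tuples are closed under composition. So a maximal chain of unmarked live nodes, however long, acts as one linear tuple.

Abstracting the free variables from a term of this tuple gives an inert term, whose type lies in a finite set depending only on $B'$. By Lemma~\ref{lem:tight}(3), only finitely many such tuples exist.

Each maximal chain ends just above a marked node. Hence $\sem{M}$ is obtained by composing tuples along an ordered tree with at most $4n$ nodes. Each node is labeled by a linear tuple, a restriction of a table entry, or a restriction of $\theta_v$ for a leaf in $B'$. These labels range over a finite set independent of $M$ and $n$. There are at most $c^n$ such labeled trees for a suitable $c$. \qed
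\end{proof}

\subsection{Consequences for Staging}\label{sec:conseq}
Pure code may carry types such as $\cn{nat}$ in its annotations. We replace every type that is not a function type by $o$, which preserves typing and $\beta\eta$-equality of pure terms.

\begin{lemma}\label{lem:comb}
For every well-typed generator $G$ there is a finite set $B$ of closed pure terms such that every pure term produced by $G$ is $\beta\eta$-equal to a member of $\langle B\rangle$.
\end{lemma}

\begin{theorem}[Separation up to $\beta\eta$-Equality]\label{thm:beta}
\begin{enumerate}
\item Let $(N_p)_{p\in\mathbb N}$ be a computable sequence of closed pure terms of a simple type $A$. The following are equivalent.
\begin{enumerate}
\item Some well-typed generator of $\lm$ produces, on each input $p$, a pure term $\beta\eta$-equal to $N_p$.
\item Some such generator uses only empty contexts.
\item There is a finite $B$ such that every $N_p$ is $\beta\eta$-equal to a member of $\langle B\rangle$.
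\end{enumerate}
\item For every well-typed generator $G$ of $\lm$ there is a constant $c$ such that, for every $n\ge1$, at most $c^n$ of the $n!$ terms $P_\pi$ with $\pi\in S_n$ are $\beta\eta$-equal to a pure term produced by $G$.
\end{enumerate}
Hence no translation from $\lcp$ to well-typed $\lm$, compositional or not, takes generators of pure code to generators of $\beta\eta$-equal pure code.
\end{theorem}
\begin{proof}
In (1), (b) implies (a) trivially, and (a) implies (c) by Lemma~\ref{lem:comb}. Assume (c). Since $\beta\eta$-equality is decidable, a search computes from $p$ the number of an application tree over $B$ that equals $N_p$. For each of the finitely many types $T$ of members of $\langle B\rangle$, define a function of type $\cn{nat}\to[\,\vdash T]$ by mutual recursion on such trees. It returns $\kw{box}(b)$ at a leaf $b$. At an inner node it binds the two recursive results to $u$ and $v$, and returns $\kw{box}(u[\,]\,v[\,])$. This gives (b).

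Part (2) follows from Lemma~\ref{lem:comb} and Theorem~\ref{thm:sparse}, since the $P_\pi$ are distinct long normal forms of size $7n+4$. The last claim follows because \texttt{perm} produces every $P_\pi$. \qed
\end{proof}

\section{Running Time of Generated Code}\label{sec:time}

We now allow arbitrary stage-free code and ask only that it behave like $P_\pi$ in one test. For the purposes of the test, we add opaque values $a_0,a_1,\dots$, called \emph{tokens}, and two operators. The $i$-th call of $\cn{in}()$ returns $a_i$, and $\cn{out}(a)$ prints $a$ and returns it. These do not occur in generators. Let
\[
\mathit{read}=\lambda k.\ k\ \cn{in}(),\qquad\mathit{write}=\lambda x.\lambda y.\ \cn{out}(x).
\]

\begin{definition}[Realizing a Permutation]
The \emph{test run} of a closed term $M$ is the evaluation of $M\ \mathit{read}\ \mathit{write}\ a_0$ from the empty store. The term \emph{realizes} $\pi\in S_n$ if its test run ends in a value and prints $a_{\pi(n)},\dots,a_{\pi(1)}$.
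\end{definition}

The term $P_\pi$ realizes $\pi$ in $6n+3$ steps. Any term that behaves like $P_\pi$ for every implementation of the abstract type $o$ also realizes $\pi$.

\begin{lemma}[Counting Runs]\label{lem:runs}
Let $t\ge1$. Consider all stage-free $k$-narrow programs whose test runs end in a value within $t$ steps. These runs print at most $(k+2)^{83t}$ different sequences.
\end{lemma}
\begin{proof}
Let $M=\unf(L)$ be such a program, with $L$ stage-free and of width at most $k$. Call a node of $L$ \emph{proper} if it is neither a variable nor a suspension. Give the proper nodes distinct labels, and let substitution copy labels. Nodes of the test, and values created by operators, have no labels.

\emph{Erasing unused code.}
The \emph{operands} of a redex are the two sides of an application, the test of a conditional, or the arguments of an operator. Call a label \emph{used} if it appears at the root of a redex contracted in the test run, or at the root of one of its operands. At most $3t$ labels are used. Let $\varepsilon$ replace every maximal subterm with an unused root label by a new constant $\bot$. This map commutes with substitution and unfolding, and it does not increase width.

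Consider a step that contracts the redex $K$ in $E[K]$. The run ends in a value, so every node on the path to the hole of $E$ is later contracted as the root of a redex. The values to the left of this path are operands of those redexes. Hence $\varepsilon E$ is an evaluation context and $\varepsilon K$ is a redex, and $\varepsilon$, applied also to the store, takes the step to a step. So the test run of $\unf(\varepsilon L)$ makes the same steps and prints the same sequence.

\emph{Forgetting numbers.}
Replace all numerals in $\varepsilon L$ by one symbol, and all arithmetic operators by another. Call the result $L'$. The same replacement can be made in configurations. There, the next configuration and the printed token are still determined, except for the choice of branch at a conditional. So the printed sequence is determined by $\unf(L')$ and a string of at most $t$ bits, one for each step.

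\emph{Removing suspensions.}
Call variables and $\bot$ \emph{atoms}, and do not count $\bot$ as proper. Perform every suspension $N\langle x:=K\rangle$ in $L'$ in which $N$ or $K$ is an atom, until none is left. Each such operation shortens the term, preserves its unfolding, and does not increase its width.

The result has $m\le3t$ proper nodes. If its atoms are deleted, every suspension keeps both children and every leaf is proper. So it has at most $m$ suspensions. Each atom is the root or a child of a proper node, so there are at most $3m+1$ atoms. The result thus has at most $15t+1$ nodes.

\emph{Counting.}
A closed suspended term of width at most $k$ without staging constructs can be written with $k+2$ variable names. To see this, go down the term and give each binder names different from those of the at most $k$ variables free at that node. In prefix notation we then need at most
\[
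(k+2)^2+2(k+2)+12\le(k+2)^5
\]
symbols. There are at most $2(k+2)^{5(15t+1)}$ words of length at most $15t+1$, and fewer than $2^{t+1}$ bit strings. The product is at most $(k+2)^{83t}$. \qed
\end{proof}

\begin{theorem}[Logarithmic Slowdown]\label{thm:time}
\begin{enumerate}
\item Let $G$ be a generator of width $k$, typed or not, and let $n\ge2$. For all but at most $\sqrt{n!}$ permutations $\pi\in S_n$, every stage-free term that is produced by $G$ and realizes $\pi$ takes at least
\[
\frac{n\log n}{332\,\log(k+2)}
\]
steps in its test run.
\item For every $b\ge2$ there is a well-typed generator of width $2b+O(1)$ that, given $\pi\in S_n$, produces stage-free code realizing $\pi$ in $O(n+n\log_bn)$ steps. The implied constants are absolute.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem:width}, all outputs of $G$ are $k$-narrow. By Lemma~\ref{lem:runs}, they realize at most $\sqrt{n!}$ permutations within $\log(n!)/(166\log(k+2))$ steps. The claim follows from $\log(n!)\ge\frac12n\log n$.

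(2) The generated code performs a radix sort whose moves are all chosen in advance. It uses the variables $\vec z=r,w,e,s_0,\dots,s_b$, where each $s_i$ has type $\cn{list}\,o$. Write $\kw{let}\ x=M\ \kw{in}\ N$ for $(\lambda x.N)\,M$. Given code $u$ for the remaining instructions, an instruction is compiled to $\kw{box}(\vec z.K)$, where $K$ is as follows.
\[
\begin{array}{ll}
\textsc{Read}&r\,(\lambda x.\ \kw{let}\ s_0=\cn{cons}(x,s_0)\ \kw{in}\ u[\vec z])\\
\textsc{Move}_{ij}\ (i\ne j)\quad&\kw{let}\ s_j=\cn{cons}(\cn{hd}(s_i),s_j)\ \kw{in}\ \kw{let}\ s_i=\cn{tl}(s_i)\ \kw{in}\ u[\vec z]\\
\textsc{Write}&w\ \cn{hd}(s_0)\ (\kw{let}\ s_0=\cn{tl}(s_0)\ \kw{in}\ u[\vec z])\\
\textsc{Stop}&e
\end{array}
\]
The sequence starts with $n$ \textsc{Read}s. Give the $i$-th value the key $\pi^{-1}(i)-1$. For each of the $\lceil\log_bn\rceil$ base-$b$ digits, least significant first, move the values from $s_0$ to $s_1,\dots,s_b$ according to that digit. Then empty $s_b,\dots,s_1$, in this order, back into $s_0$. Each pass takes $2n$ moves and is stable, since it reverses each bucket twice. Finish with $n$ \textsc{Write}s and \textsc{Stop}. Each instruction takes $O(1)$ steps.

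The instructions are computable from $\pi$, so the generator assembles them by recursion on their index. It finally binds the result to $u$ and returns
\[
\kw{box}(\lambda r\,w\,e.\ \kw{let}\ s=\cn{nil}()\ \kw{in}\ u[r,w,e,s,\dots,s]).
\]
Its width is $2b+O(1)$. \qed
\end{proof}

For $k$ between a fixed constant and $n$, the best worst-case time at width $k$ is therefore $\Theta(n\log n/\log k)$. Every fixed monomorphic generator loses a factor $\Omega(\log n)$ against \texttt{perm}. Part (1) also applies to generators with polymorphic or recursive \emph{types}, as these can be erased.

\begin{remark}
Counting reduction steps treats a variable access as a constant-time operation. For straight-line code, a stack frame achieves this. The proof of Lemma~\ref{lem:runs} does not depend on the definitions of $\mathit{read}$ and $\mathit{write}$, so it also covers the straight-line variant of $P_\pi$ that binds the $x_i$ by $\kw{let}$. The lower bound does depend on the absence of random-access arrays and of locations embedded in code. Either would supply unboundedly many names in place of variables.
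\end{remark}

\section{Fragments of Context Polymorphism}\label{sec:poly}

Extend $\lm$ with context variables $\gamma$ and types $\forall\gamma.T$, as in~\cite{MNI}. A binder $\mathit{xs}{:}\gamma$ in a box stands for a sequence of variables, and it is expanded when $\gamma$ is instantiated.

We compare two fragments. In the \emph{let-polymorphic} fragment, context abstraction occurs only in definitions $\kw{let}\ f=\Lambda\vec\gamma.V\ \kw{in}\ N$. Each use of $f$ instantiates $\vec\gamma$, and all other types are free of quantifiers. The second fragment adds \emph{polymorphic recursion}: mutually recursive functions of types $\forall\gamma.T$, with $T$ free of quantifiers, may call each other at different contexts.

\begin{theorem}[Fragments]\label{thm:poly}
\begin{enumerate}
\item For every well-typed let-polymorphic generator there is a well-typed generator of $\lm$ that produces each of its stage-free outputs on the same input. Hence it satisfies Theorem~\ref{thm:beta}(2), and Theorem~\ref{thm:time}(1) for some $k$.
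\item For every $\lcp$ generator $G:\cn{nat}\to\bigcirc A$ there is a generator with polymorphic recursion that produces exactly the same code on each input. Each of its types mentions at most one context variable.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Expand the polymorphic definitions, replacing each use of $f$ by the corresponding instance of $V$. This is the usual let-expansion, and it terminates because $f$ does not occur in $V$. Instantiate any remaining free context variables by the empty context. The result is well typed in $\lm$. Since $V$ is a value, each step of the original either eliminates or instantiates a polymorphic definition, leaving the expansion unchanged, or is matched by the same step of the expansion. A stage-free term of $\lm$ is its own expansion.

(2) Every node of an output of $G$ is a copy of a level-1 node of $G$ or a numeral. So the outputs use finitely many operators, and their types lie in a finite set $\mathcal T$, which we close under subformulas. The new generator first simulates $G$ to compute the number of the typed syntax tree of its output, with variables written as de Bruijn levels. It then calls one of the mutually recursive functions
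\[
\mathit{build}_T:\forall\gamma.\ \mathit{Env}(\gamma)\to\cn{nat}\to\cn{nat}\to[\gamma\vdash T]\qquad(T\in\mathcal T).
\]
Here $\mathit{Env}(\gamma)$ stands for one argument of type $\cn{nat}\to[\gamma\vdash S]$ for each $S\in\mathcal T$. The two numbers are the current depth $d$ and a syntax tree.

A variable is looked up in the environment, and a numeral is lifted. A node without binders is built from the recursive results by a fixed template. For $\lambda x^S.N$, the function calls itself on $N$ at the context $(\gamma,S)$ and depth $d+1$. The new environment maps $d$ to $\kw{box}(\mathit{xs},x.\,x)$ at type $S$ and weakens the other entries, as \texttt{env'} does in Section~\ref{sec:mot}. The function binds the result to $u$ and returns $\kw{box}(\mathit{xs}.\,\lambda x.\,u[\mathit{xs},x])$. A $\kw{rec}$ node is treated likewise, with two variables.

By induction on the tree, $\mathit{build}_T$ returns the term that the tree denotes, provided that the environment maps each level in scope to its variable. The initial call uses the empty context and an environment of divergent functions, which are never called because the tree is closed. \qed
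\end{proof}

\section{Related Work}\label{sec:rel}

\paragraph*{Translations Between Staged Calculi.}
Davies~\cite{Davies} motivated $\lc$ by the limitations of closed code, and Nanevski et al.~\cite{NPP} showed how contextual types remove administrative redexes from examples such as the power function. Kameyama et al.~\cite{KKS} translated a two-level calculus into System~F, using polymorphism to abstract over environments. Murase et al.~\cite{MNI} gave a type-preserving translation into polymorphic contexts, and Murase and Maniwa~\cite{MM} adapted it to all levels of $\lc$, with polymorphic classifiers in the target. Chen et al.~\cite{Chen} treat classifiers and references, with mechanized proofs of type and code preservation. All of these are positive results. The constructions in Section~\ref{sec:poly} are likewise standard ones, included to show where the lower bounds stop.

\paragraph*{Finitely Generated Types.}
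Answering a question of Statman, Joly~\cite{Joly} classified the simple types whose closed terms are all generated by finitely many combinators. This is the closest predecessor of Theorem~\ref{thm:sparse}. The type of $P_\pi$ is not among those types, so Joly's theorem and Lemma~\ref{lem:comb} already imply that each typed generator misses some term of that type. Theorem~\ref{thm:sparse} is quantitative, and its proof is independent of that classification. It excludes every family of superexponential growth, and it shows that almost all $P_\pi$ are missed.

\paragraph*{Productive Duplication.}
Our weight is adapted from Parys~\cite{Parys16,Parys19}, who estimates the number of constants in a normal form by counting duplications of productive arguments in an intersection type derivation. Removing erasure and mere rearrangement, so that intermediate terms are linear in the output, is an idea found in work on tree transducers~\cite{IM} and on order-2 grammars~\cite{KIT}. We use these ideas to count binding structures at all orders. The presheaf model replaces the type derivations, and its shapes are an instance of familial representability~\cite{CJ}.

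\paragraph*{Lower Bounds for Language Features.}
Joy et al.~\cite{JRB} gave a lower bound for abstraction algorithms over a finite set of combinators. Theorem~\ref{thm:time} concerns execution steps, for code of unrestricted size. Logarithmic separations are known between pointers and addresses~\cite{BG} and between pure and impure Lisp~\cite{Pip}, and we follow that work in using opaque data and a counting argument. The subterms examined in Lemma~\ref{lem:id} are the free expressions of fully lazy lambda lifting~\cite{Hughes}.

\section{Conclusion}\label{sec:concl}

Contextual modal types need context polymorphism to match temporal types. Without it, code cannot be preserved by a compositional translation. Pure simply typed code cannot in general be matched even up to $\beta\eta$-equality, and code that keeps its environment in linked data is slower by a logarithmic factor. Polymorphic recursion over one context variable reproduces every temporal generator of type $\cn{nat}\to\bigcirc A$.

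We have not determined whether a compositional, type-directed translation needs the higher-rank quantifiers used in~\cite{MNI}. Our lower bounds also do not cover calculi that inspect code, or semantics that copy an effectful splice before evaluating it, since Lemma~\ref{lem:width} need not hold for them.

\appendix
\section{Proofs of Lemmas}

\subsection{Proof of Lemma~\ref{lem:width}}
We show that, throughout evaluation, the current term and all stored values are unfoldings of closed suspended terms of width at most $k$. We use the fact that substituting a closed term of width at most $k$ into a term of width at most $k$ gives a term of width at most $k$.

Before each step, repeatedly perform any suspension that is a closed subterm. This substitutes closed terms only, and it terminates by finiteness of developments~\cite{Bar}. Afterwards no closed subterm is a suspension or a variable. The nodes on the path to the redex, the redex, and the roots of the values beside that path and in the redex lie under no binder. Descending from the root, we therefore find the same constructors at these positions in the suspended term as in its unfolding.

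If the step is an application, a conditional, or an operator, perform it on the suspended term. It only substitutes, selects, stores, or fetches closed subterms, or creates a numeral, a location, or a boxed numeral. The bound is preserved.

Otherwise the redex is $\kw{letbox}\ u=\kw{box}(x_1,\dots,x_m.K)\ \kw{in}\ N$. The box is closed, so $\FV(K)\subseteq\{\vec x\}$. In $N$, replace each $u[M_1,\dots,M_m]$, innermost first, by
\[
K\langle x_1:=M_1'\rangle\cdots\langle x_m:=M_m'\rangle,
\]
where $\vec x$ is fresh and $M_i'$ is the result of the replacement in $M_i$. The resulting term unfolds to the reduct. Each new suspension has its free variables in $\FV(u[\vec M])\cup\{\vec x\}$, a set of size at most $k$ by the definition of width. The whole replacement has its free variables in $\FV(u[\vec M])$, so no enclosing subterm gains a free variable. The bound is again preserved.

When evaluation ends, perform the closed suspensions once more to obtain $\kw{box}(L)$. In the typed case, all these operations preserve typing, and each subterm afterwards has the type of a subterm that was present before. \qed

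\subsection{Proof of Lemma~\ref{lem:id}}
Every abstraction occurring in $\unf(L)$ has the form $\unf(L')[\theta]$, where $L'$ is an abstraction occurring in $L$ and $\theta$ is a capture-avoiding substitution defined on all free variables of $\unf(L')$. This follows by induction on $L$. For a suspension, an abstraction in $\unf(N)[x:=\unf(M)]$ either lies in a copy of $\unf(M)$ or is an instance of an abstraction in $\unf(N)$.

Apply this to the subterm $\lambda x_n.\,w\,x_1\,(\cdots(w\,x_n\,e))$ of $P_\pi$. The term $\unf(L')$ has at most $k$ free variables. Their images under $\theta$ are subterms of the body that do not contain $x_n$, and together they contain $x_1,\dots,x_{n-1}$. The only subterms of the body without $x_n$ are $w$, $e$, $x_i$, and $w\,x_i$ for $i<n$. Each contains at most one $x_i$, so $k\ge n-1$. \qed

\subsection{Proof of Lemma~\ref{lem:tight}}
(1) Variables are active, so we may assume that the substitution $\theta$ is defined on all variables. Relevance is clearly preserved. Let $K$ be relevant and not inert. If $K$ is closed, then $K[\theta]=K$. Otherwise $K[\theta]$ contains a copy of some $\theta(x)$, with its free variables still free. So $K[\theta]$ is open or has positive weight, and is not inert. We apply this to the term itself, if it is active, and to each of its arguments. The remaining arguments of the result lie inside the terms $\theta(x)$, which are tight.

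(2) Reduction of a relevant term erases no subterm, so it preserves relevance and free variables. An $\eta$-step preserves weight. Suppose that $M$ is closed and the step contracts $(\lambda x.K)\,N$, where $x$ occurs $m\ge1$ times. Let $q$ be the number of free variable occurrences in $N$. All of them are bound in $M$, so
\[
w(M')-w(M)=(m-1)\,(w(N)+q-1).
\]
This is nonnegative because $N$ is not inert. If $M$ is inert, then $m=1$ and $M'$ is inert. Since open terms stay open, $M'$ is inert iff $M$ is, whether or not $M$ is closed.

It remains to check the arguments in $M'$. One that contains the contractum is a reduct of an active argument in $M$, so it is not inert by what we have just shown. One strictly inside the contractum is not inert, by (1) for a $\beta$-step and trivially for an $\eta$-step. The others are unchanged.

(3) Linearity is preserved by $\beta$-reduction and $\eta$-expansion, so it suffices to count linear long normal forms. In such a term, twice the number of variable occurrences equals the total number of occurrences of $o$ in its type and in the types of its free variables. This follows by induction: an abstraction preserves both numbers, and a head variable accounts for the $o$ at the end of its own type and the $o$ of the goal. So a closed term of a given type has a fixed number of variable occurrences. Its bound variables have subformulas of that type as their types. There are finitely many such long normal forms. \qed

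\subsection{Proof of Lemma~\ref{lem:reify}}
We use the maps of normalization by evaluation~\cite{BS}. Define $Q_T:T\to o$ and $J_T:o\to T$ by $Q_o=J_o=\lambda x.x$ and
\[
Q_{S\to T}=\lambda f.\ \cn{lam}\,(\lambda x.\,Q_T\,(f\,(J_S\,x))),\qquad
J_{S\to T}=\lambda x\,y.\ J_T\,(\cn{app}\,x\,(Q_S\,y)).
\]
Encode terms by $\ulcorner x\urcorner=x$, $\ulcorner K\,N\urcorner=\cn{app}\,\ulcorner K\urcorner\,\ulcorner N\urcorner$, and $\ulcorner\lambda x.N\urcorner=\cn{lam}\,(\lambda x.\ulcorner N\urcorner)$, where all variables on the right have type $o$. Let $\sigma$ replace each free variable $x:S$ by $J_S\,x$.

For every long normal form $N:T$ we have $Q_T\,(N[\sigma])=_\beta\ulcorner N\urcorner$, by induction on $N$. For an abstraction, unfold $Q_{S\to T}$. For $x\,N_1\cdots N_m:o$, unfolding $J$ gives iterated applications of $\cn{app}$ to $x$ and the terms $Q\,(N_i[\sigma])$.

Hence $\sem{Q_A\,N}=\sem{\ulcorner N\urcorner}$ for closed $N$. Let $N^\dagger$ be obtained from $\ulcorner N\urcorner$ by writing $\cn{drop}\,t$ for $\cn{lam}\,(\lambda x.t)$ when $x\notin\FV(t)$, and $\cn{id}$ for $\cn{lam}\,(\lambda x.x)$. By induction on $N$, with free variables interpreted by themselves, $\sem{\ulcorner N\urcorner}=N^\dagger$.

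Expanding $\cn{drop}$ and $\cn{id}$ recovers $\ulcorner N\urcorner$ up to $\beta\eta$-equality, and hence exactly, as it is a long normal form. Together with $A$, it determines $N$. Finally, $N^\dagger$ is $\beta$-normal, and its $\eta$-reduction creates no $\beta$-redex and preserves weight. So $\|N^\dagger\|=w(N^\dagger)$. The term $N^\dagger$ has one constant for each abstraction or application of $N$, and no more variable occurrences than $N$. Therefore $w(N^\dagger)\le|N|$. \qed

\subsection{Proof of Lemma~\ref{lem:comb}}
By Lemma~\ref{lem:width}, there are a number $k$ and a finite set $\mathcal T$ of types such that each pure output of $G$ is $\unf(L)$, where $L$ is closed, pure apart from suspensions, of width at most $k$, and has subterm types in $\mathcal T$.

For a subterm $K$ of $L$ with free variables $\vec x$, let $\widehat K=\lambda\vec x.\,\unf(K)$. Write $\vec x_i$ for the free variables of the $i$-th immediate subterm $K_i$. Up to $\beta$-equality,
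\[
\widehat K=
\begin{cases}
\lambda x.x&\text{if }K=x,\\
(\lambda f\,\vec x\,y.\ f\,\vec x_1)\ \widehat{K_1}&\text{if }K=\lambda y.K_1,\\
(\lambda f\,g\,\vec x.\ f\,\vec x_1\,(g\,\vec x_2))\ \widehat{K_1}\ \widehat{K_2}&\text{if }K=K_1\,K_2,\\
(\lambda f\,g\,\vec x.\ (\lambda y.\,f\,\vec x_1)\,(g\,\vec x_2))\ \widehat{K_1}\ \widehat{K_2}&\text{if }K=K_1\langle y:=K_2\rangle.
\end{cases}
\]
The variable lists have length at most $k$, and the types of their members are subformulas of types in $\mathcal T$. So only finitely many closed terms appear at the heads of the right-hand sides, up to renaming. Let $B$ be the set of these terms. By induction, $\widehat L=\unf(L)$ is $\beta$-equal to a member of $\langle B\rangle$. \qed

\end{document}
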